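\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Negligible classes and pattern equivariant functions]
{Asymptotically negligible classes and weakly pattern equivariant
functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\rem}{\R^m}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kellendonk proved that a class in the first cohomology of a tiling space
is asymptotically negligible exactly when it is represented by the
differential of a weakly pattern equivariant function. We derive this
theorem from one explicit approximation formula. We also shorten the
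proof of his result that small deformations are invertible.
\end{abstract}

\maketitle

\section{Introduction}

The first cohomology of a tiling space, with coefficients in $\rn$,
describes the ways in which the shapes of the tiles can be changed. Sadun
and Williams showed that such a change leaves the topology of the space
intact \cite{SW}. Clark and Sadun showed that it also leaves the dynamics
intact if it alters the cohomology class by an asymptotically negligible
element, that is, by one which is uniformly small on the return vectors of
large patches \cite{CS}.

The same cohomology can be computed with pattern equivariant differential
forms \cite{K03,KP}. Kellendonk found the meaning of negligibility in this
picture: the class of a strongly equivariant form $d\varphi$ is
asymptotically negligible if and only if $\varphi$ is weakly equivariant
\cite[Theorem~3.4]{K08}. The purpose of this note is to give a short proof
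of that theorem (Theorem~\ref{thm-neg}).

The difficulty is to pass from information about the values of $\varphi$
at the vertices to an approximation of $\varphi$, with all its
derivatives, by strongly equivariant functions. In \cite{K08} one
subtracts a step function built on Voronoi cells and mollifies the result.
This creates two errors, and the width of the mollifier has to be balanced
against the height of the steps for each order of differentiation. Two
further lemmas provide the passage between cochains and forms. Later work
offers other routes. Boulmezaoud and Kellendonk extend the isomorphism
between de Rham and simplicial cohomology to the weakly equivariant
complexes of a simplicial tiling, in all degrees \cite{BK}. One may also
work on the hull, and combine a continuity criterion such as
\cite[Lemma~4.2]{KS} with a density theorem for transversally locally
constant functions such as \cite[Lemma~A.11]{AHTT}.

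We write the approximation down instead. Fix a partition of unity
$(\chi_p)$ indexed by the vertices, choose one vertex $p^*$ for each type
of $R$-patch, and copy $\varphi$ from a neighbourhood of $p^*$ to a
neighbourhood of every vertex $p$ of that type:
$$\varphi_R(x)=\sum_p\chi_p(x)\,\varphi(x-p+p^*).$$
This function is strongly equivariant by construction. Each copy differs
from $\varphi$ by a \emph{constant}, so the error is exactly
$\sum_p\chi_p\,(\varphi(p)-\varphi(p^*))$. Derivatives fall only on the
$\chi_p$, which do not depend on $R$, and so all of them are controlled at
once (Proposition~\ref{prop-approx}). No smoothing step, compactness
argument or comparison of weak complexes is needed. The same partition of
unity gives the de Rham isomorphism in degree one. The only result on
tilings that we import is the cellular description of their cohomology.

The ingredients are not new. The choice of a representative for each type
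of patch is taken from \cite[Proposition~2.7]{K08}. Interpolating vertex
values by a partition of unity is the degree zero case of a classical
construction in proofs of de Rham's theorem \cite{Wh}; for partitions of
unity on tiling spaces see \cite{AHTT}. The case of a class which vanishes
on all large recurrences is in \cite[Section~2]{CS}. The simplification
lies in the exact formula for the error.

The last section is independent of the others. It gives a direct proof of
the invertibility theorem of \cite{K08}.

\section{Preliminaries}

\subsection{Tilings and patches}
Let $T$ be a tiling of $\rn$ by polyhedra meeting face to face, of finite
local complexity. We regard it as a CW-decomposition of $\rn$. Its vertex
set $P$ is uniformly discrete and relatively dense. We assume neither
repetitivity nor aperiodicity.

Let $B(x,R)$ denote the open ball. We write $x\sim_R y$ if translation by
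$y-x$ maps the set of cells meeting $B(x,R)$ onto the set of cells meeting
$B(y,R)$. This is an equivalence relation, and
\begin{equation}\label{eq-shift}
x\sim_{R+r}y,\quad |h|\leq r\quad\Longrightarrow\quad x+h\sim_R y+h .
\end{equation}

\subsection{Equivariant functions}
For a smooth function $f:\rn\to\rem$ let
$s_l(f)=\sup\{|D^\alpha f(x)|: x\in\rn,\ |\alpha|\leq l\}$.

\begin{defn}[\cite{K03,KP}]
A function $f$ on $\rn$ or on $P$ is \emph{equivariant with range $R$} if
$x\sim_R y$ implies $f(x)=f(y)$. It is \emph{strongly equivariant} if this
holds for some $R$. A smooth function on $\rn$ is \emph{weakly
equivariant} if it is a limit of smooth strongly equivariant functions in
the Fr\'echet topology defined by the $s_l$.
\end{defn}

Forms are treated coefficientwise.\footnote{In \cite{K08} the hulls of $T$
and $P$ are identified and one speaks of $P$-equivariance. When $T$ is
locally derivable from $P$, as that identification presupposes, the two
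notions of equivariance agree up to a change of range. We do not need this
assumption.} For a function $\psi$ whose domain contains $P$ we put
$$\omega_\psi(R)=\sup\{|\psi(p)-\psi(q)|: p,q\in P,\ p\sim_R q\}
\in[0,\infty].$$
This is non-increasing in $R$. It vanishes for large $R$ exactly when
$\psi|_P$ is strongly equivariant.

Fix $a>0$ such that every ball of radius $a/2$ contains a vertex. Fix a
smooth function $\rho\geq0$ with compact support in $B(0,a)$ which equals
$1$ on $B(0,a/2)$, and set
$$\chi_p(x)=\frac{\rho(x-p)}{\sum_{q\in P}\rho(x-q)},\qquad p\in P.$$
Then $\chi_p$ is supported in $B(p,a)$ and $\sum_p\chi_p=1$. The
denominator is at least $1$, and the number of vertices in a ball of
radius $a$ is bounded. So the quotient rule gives
\begin{equation}\label{eq-C}
C_l:=\sup_{x\in\rn,\ |\alpha|\leq l}\ \sum_{p\in P}|D^\alpha\chi_p(x)|
<\infty .
\end{equation}
If $x\sim_a x+v$, then $p\mapsto p+v$ is a bijection from $P\cap B(x,a)$
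to $P\cap B(x+v,a)$, and therefore
\begin{equation}\label{eq-chi}
\chi_{p+v}(x+v)=\chi_p(x),\qquad p\in P\cap B(x,a).
\end{equation}

\begin{prop}\label{prop-approx}
Let $\varphi:\rn\to\rem$ be smooth, let $d\varphi$ be equivariant with
range $R_0$, and let $R\geq R_0+a$. Choose a representative of each
$\sim_R$-class in $P$, and denote by $p^*$ the representative of the class
of $p$. Then the smooth function
$$\varphi_R(x)=\sum_{p\in P}\chi_p(x)\,\varphi(x-p+p^*)$$
is equivariant with range $R+a$, and
$$s_l(\varphi-\varphi_R)\leq C_l\,\omega_\varphi(R)\qquad
\text{for all } l\geq 0.$$
\end{prop}

\begin{proof}
Let $x\sim_{R+a}x+v$ and $p\in P\cap B(x,a)$. By \eqref{eq-shift} we have
$p\sim_R p+v$, hence $(p+v)^*=p^*$. In view of \eqref{eq-chi}, the sums
defining $\varphi_R(x)$ and $\varphi_R(x+v)$ agree term by term.

Now let $p\in P$. For $x\in B(p,a)$, \eqref{eq-shift} gives
$x\sim_{R_0}x-p+p^*$. Thus $x\mapsto\varphi(x)-\varphi(x-p+p^*)$ has zero
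differential on $B(p,a)$, and so equals its value at $p$ there. Multiplying
by $\chi_p$ and summing over $p$ we obtain
$$\varphi-\varphi_R=\sum_{p\in P}\big(\varphi(p)-\varphi(p^*)\big)\chi_p .$$
The coefficients have norm at most $\omega_\varphi(R)$, so \eqref{eq-C}
gives the estimate.
\end{proof}

\subsection{Cohomology in degree one}\label{sec-coh}

\subsubsection{Cochains}
Let $\Omega_T$ be the hull of $T$. Let $\Gamma^k$ be the
Anderson-Putnam-G\"ahler complex formed from the $k$-collared prototiles,
and let $\pi_k:\rn\to\Gamma^k$ be the natural cellular map. The group
$\check H^1(\Omega_T,\rem)$ is the direct limit of the groups
$H^1(\Gamma^k,\rem)$; we denote the canonical maps into the limit by
$I_k$. A $1$-cochain on $T$ is called strongly equivariant if, for some
$R$, it has the same value on the oriented edges $e$ and $e+v$ whenever
the initial vertex $p$ of $e$ satisfies $p\sim_R p+v$.

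We use the following standard fact \cite[Theorem~4 and its proof]{S07}.
The strongly equivariant cochains on $T$ are the pullbacks of cochains on
the $\Gamma^k$, and $I_k[f]\mapsto[\pi_k^*f]$ identifies
$\check H^1(\Omega_T,\rem)$ with the group of strongly equivariant
$1$-cocycles modulo coboundaries of strongly equivariant functions on $P$.

Since $\rn$ is contractible, $\pi_k^*f=\delta\psi$ for a function
$\psi:P\to\rem$ which is unique up to a constant. We call $\psi$ a
\emph{potential} of the class $I_k[f]$. Thus the potentials are the
functions on $P$ with strongly equivariant coboundary, and two of them
belong to the same class if and only if their difference is strongly
equivariant.

\subsubsection{Forms}
Let $Z^1_s$ be the space of smooth, closed, strongly equivariant
$\rem$-valued $1$-forms on $\rn$. Let $B^1_s$ and $B^1_w$ be the spaces of
differentials of smooth strongly, respectively weakly, equivariant
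functions. Each element of $Z^1_s$ has the form $d\varphi$, and
integrating it over the edges gives the strongly equivariant cocycle
$\delta(\varphi|_P)$. This defines the de Rham map of \cite{K08},
$$\Theta:Z^1_s/B^1_s\to\check H^1(\Omega_T,\rem),\qquad
\Theta[d\varphi]=\text{the class with potential }\varphi|_P .$$
That these two groups are isomorphic is known from \cite{KP,S07}. We
include a proof so that nothing in the statement of Theorem~\ref{thm-neg}
is left to a citation.

\begin{cor}\label{cor-theta}
$\Theta$ is an isomorphism.
\end{cor}

\begin{proof}
If $\Theta[d\varphi]=0$ then $\omega_\varphi(R)=0$ for large $R$. By
Proposition~\ref{prop-approx}, $\varphi=\varphi_R$ is strongly
equivariant. Hence $\Theta$ is injective.

Given a potential $\psi$, put $\varphi=\sum_p\psi(p)\chi_p$. Let $R_1$ be
a range for $\delta\psi$, let $D$ bound the diameters of the tiles, and
suppose that $x\sim_{R_1+2a+D}x+v$. The tiles meeting $B(x,2a)$ form a
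connected subcomplex, and each of its vertices $p$ satisfies
$p\sim_{R_1}p+v$. So $\psi(p+v)-\psi(p)$ does not change along its edges,
and has a constant value $c$ on $P\cap B(x,2a)$. By \eqref{eq-chi},
$$\varphi(z+v)=\varphi(z)+c\qquad\text{for } z\in B(x,a).$$
It follows that $d\varphi(x+v)=d\varphi(x)$ and, if $x\in P$, that
$(\varphi-\psi)(x+v)=(\varphi-\psi)(x)$. Thus $d\varphi\in Z^1_s$, and
$\varphi|_P$ and $\psi$ are potentials of the same class.
\end{proof}

\section{Negligible classes}

\subsection{The definition of Clark and Sadun}
We recall the notion from \cite{CS}, in the form used in \cite{K08}. A
pair of vertices $(p,q)$ with $p\sim_R q$ is a recurrence of size at least
$R$; periods of $T$ count as recurrences of infinite size. If $R$ is large
compared with $k$, then $\pi_k$ maps an edge path from $p$ to $q$ to a
loop in $\Gamma^k$. A class $[f]\in H^1(\Gamma^k,\rem)$ is
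\emph{asymptotically negligible} if for every $\epsilon>0$ there is an $R$
such that $f$ has norm less than $\epsilon$ on all loops coming from
recurrences of size at least $R$. The asymptotically negligible elements
of $\check H^1(\Omega_T,\rem)$ are the images of such classes under the
maps $I_k$.

If $\pi_k^*f=\delta\psi$, the value of $f$ on this loop is
$\psi(q)-\psi(p)$. Moreover, adding a strongly equivariant function to
$\psi$ does not change $\omega_\psi(R)$ for large $R$. So for any class
$\eta$ and any potential $\psi$ of $\eta$, the definition reads
\begin{equation}\label{eq-neg}
\eta\text{ is asymptotically negligible}\quad\Longleftrightarrow\quad
\lim_{R\to\infty}\omega_\psi(R)=0 .
\end{equation}

\subsection{Negligible classes and weakly exact forms}
The case $m=n$ of the following statement is \cite[Theorem~3.4]{K08}.

\begin{thm}[Kellendonk]\label{thm-neg}
A class $\eta\in\check H^1(\Omega_T,\rem)$ is asymptotically negligible if
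and only if $\Theta^{-1}(\eta)\in(B^1_w\cap Z^1_s)/B^1_s$.
\end{thm}

\begin{proof}
Write $\eta=\Theta[d\varphi]$. Since $B^1_s\subset B^1_w$ and constants
are strongly equivariant, the second condition says that $\varphi$ is
weakly equivariant. By \eqref{eq-neg} the first says that
$\omega_\varphi(R)\to0$.

If $\omega_\varphi(R)\to0$, then by Proposition~\ref{prop-approx} the
strongly equivariant functions $\varphi_R$ converge to $\varphi$ in every
$s_l$. Conversely, any function $g$ which is equivariant with range $R$
satisfies
\begin{equation}\label{eq-lower}
\omega_\varphi(R)\leq 2\,\|\varphi-g\|_\infty ,
\end{equation}
and if $\varphi$ is weakly equivariant the right hand side can be made
arbitrarily small.
\end{proof}

In cohomological terms, $\Theta$ identifies the mixed group
$Z^1_s/(B^1_w\cap Z^1_s)$ with the quotient of $\check H^1(\Omega_T,\rem)$
by its asymptotically negligible elements.

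\begin{remark}
The proof also gives the rate of approximation. Let $E_l(R)$ be the
$s_l$-distance from $\varphi$ to the smooth functions which are
equivariant with range $R$. For $R\geq R_0+a$,
Proposition~\ref{prop-approx} and \eqref{eq-lower} yield
$$\tfrac12\,\omega_\varphi(R+a)\leq E_l(R+a)\leq C_l\,\omega_\varphi(R),$$
where $a$ and $C_l$ do not depend on $\varphi$ or $R$.
\end{remark}

\section{Inverting small deformations}

In this section $P$ is any Delone set of finite local complexity. We write
$B_r[Q]=Q\cap B(0,r)$, and equivariance refers to the relation
$B_R[P-x]=B_R[P-y]$. The following is \cite[Theorem~4.18]{K08}. Its point
is that $\epsilon$ does not depend on the range of $d\varphi$. As in
\cite{K08}, we use that short difference vectors of $P$ which are almost
equal must be equal. A connectedness argument replaces the induction on
the radius used there.

\begin{thm}[Kellendonk]\label{thm-back}
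There is $\epsilon\in(0,1)$ with the following property. Let
$\varphi:\rn\to\rn$ be differentiable, with $d\varphi$ strongly
equivariant and $\|d(\varphi-\id)\|_\infty<\epsilon$. Then for every $r>0$
there is $r'>0$ such that for all $x,y\in\rn$
$$B_{r'}[\varphi(P)-\varphi(x)]=B_{r'}[\varphi(P)-\varphi(y)]
\quad\Longrightarrow\quad B_r[P-x]=B_r[P-y].$$
\end{thm}

\begin{proof}
Choose $a$ such that the balls $B(p,a)$, $p\in P$, cover $\rn$. The set
$F=B_{4a}[P-P]$ is finite. Take $\epsilon\leq\frac13$ so small that
distinct elements of $F$ are more than $6a\epsilon$ apart. As
$\varphi-\id$ is $\epsilon$-Lipschitz, $\varphi$ is a bijection which
multiplies distances by factors between $\frac23$ and $\frac43$.

Let $R_0$ be a range for $d\varphi$, and put $L=3a+\max(r,R_0+a)$ and
$r'=4L$. Given $x,y$ as in the hypothesis, define $\tau:\rn\to\rn$ by
$$\varphi(\tau(z))=\varphi(z)+\varphi(y)-\varphi(x).$$
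Then $\tau(x)=y$, and $\tau$ and $\tau^{-1}$ are $2$-Lipschitz. Since
$\varphi(\tau(z))-\varphi(\tau(w))=\varphi(z)-\varphi(w)$, we have
\begin{equation}\label{eq-tau}
|(\tau(z)-\tau(w))-(z-w)|\leq\epsilon|\tau(z)-\tau(w)|+\epsilon|z-w|
\leq3\epsilon|z-w| .
\end{equation}
By the hypothesis, $\tau$ maps $P\cap B(x,3L)$ into $P$, and $\tau^{-1}$
maps $P\cap B(y,3L)$ into $P$.

If $p,q\in P\cap B(x,3L)$ and $|p-q|<2a$, then $p-q$ and $\tau(p)-\tau(q)$
lie in $F$, so they coincide by \eqref{eq-tau}. The balls $B(p,a)$ which
meet the connected set $B(x,2L)$ cover it, and their centres lie in
$B(x,3L)$. Any two of them are therefore joined by a chain of overlapping
ones, and $\tau(p)-p$ has a constant value $v$ on $P\cap B(x,2L)$.

Pick $p_0\in P\cap B(x,a)$. Then
$|x+v-y|\leq|x-p_0|+|\tau(p_0)-\tau(x)|<3a$. Hence every
$q\in P\cap B(x+v,L-3a)$ lies in $B(y,L)$, so that
$\tau^{-1}(q)\in P\cap B(x,2L)$ and $q-v\in P$. Together with
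$(P\cap B(x,2L))+v\subset P$ this gives
\begin{equation}\label{eq-v}
B_{L-3a}[P-x]=B_{L-3a}[P-(x+v)].
\end{equation}
As $L-3a\geq R_0+a$, it follows that $d\varphi(z+v)=d\varphi(z)$ on
$B(x,a)$. Thus
$$\varphi(x+v)-\varphi(x)=\varphi(p_0+v)-\varphi(p_0)
=\varphi(y)-\varphi(x).$$
So $y=x+v$, and \eqref{eq-v} proves the claim because $L-3a\geq r$.
\end{proof}

Taking $r=R_0$ and using $d(\varphi^{-1})(\varphi(x))=(d\varphi(x))^{-1}$,
we see that $d(\varphi^{-1})$ is strongly equivariant with respect to
$\varphi(P)$. Thus, for smooth $\varphi$, the set $P$ is in turn a
deformation of $\varphi(P)$.

\end{document}
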